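\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\def\eop{\hspace*{\fill}{\footnotesize$\blacksquare$}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}

\title[Centrality of skew translation quadrangles]{Centrality of finite skew translation quadrangles, their parameters in even order, and Frohardt's question}
\author{Claude}
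\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Centrality Conjecture for finite skew translation generalized quadrangles (STGQs): for every order $(s,t)$, the symmetries about the elation point form an elementary abelian subgroup of the center of the elation group. We also show that an STGQ of order $(s,t)$ with $t$ even has $s = t$ or $s = t^2$, and that every elation quadrangle of order $(t^2,t)$ is an STGQ. As an application, neither of the two exceptional classes in Frohardt's 1988 theorem on Kantor families occurs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most of the known finite generalized quadrangles are built from a group with a Kantor family, and one would like to know which groups can be used. In 1988, Frohardt examined a hypothesis which holds in the standard examples, and obtained the following trichotomy.

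\begin{theorem}[D. Frohardt \cite{Fro}]
\label{Fro88}
Let $(\mF,\mF^*)$ be a Kantor family in a finite group $K$. Assume that for some $A \ne B$ in $\mF$, the group $A^* \cap B^*$ is central and $K/(A^* \cap B^*)$ is abelian. Then one of the following holds:
\begin{itemize}
\item[(1)] $Z(K)$ and all members of $\mF$ are elementary abelian;
\item[(2)] $Z(K)$ is an elementary abelian $2$-group, and the members of $\mF$ have exponent $4$;
\item[(3)] $Z(K)$ has exponent $4$, and the members of $\mF$ are elementary abelian $2$-groups.
\end{itemize}
\end{theorem}

He asked whether (2) and (3) can happen. K. Thas \cite{Q} excluded (3), by reducing it to skew translation generalized quadrangles (STGQs) of even order $(t,t)$ and applying a result of Ott.

STGQs of order $(t,t)$ are by now well understood. For odd $t$ they are symplectic \cite{BGS,STGQ}; see also \cite{Ghi,Yos}. For even $t$, Payne \cite{Payne} conjectured that the elation group is abelian. Ott \cite{Ott} proved this when $t$ is not a square, a shorter route to his result is given in \cite{Q}, and Feng \cite{Feng} settled all even $t$.

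Much less was known for $s \ne t$, although the flock quadrangles live there. Chen and Hachenberger \cite{H} showed that the elation group is a $p$-group. In \cite{STGQ}, Thas put forward two conjectures. The {\em Centrality Conjecture} says that the symmetries about the elation point are central in the elation group. The {\em Main Parameter Conjecture} says, for STGQs, that $s \in \{t,t^2\}$. He proved centrality under additional hypotheses, for instance when $s \ne t$ and the members of $\mF^*$ are normal, or when there is a proper ideal subquadrangle through the elation point. Under similar hypotheses he obtained the parameters, up to an ``abelian'' case; see also the announcement \cite{noteann}.

Our main result needs no additional hypothesis.

\begin{theorem}[Centrality]
\label{main}
Let $(\Gamma,K)$ be a finite STGQ of order $(s,t)$, and let $\mS$ be the group of symmetries about the elation point. Then $\mS$ is an elementary abelian subgroup of $Z(K)$. Moreover, unless $s = t$ is even:
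\begin{itemize}
\item[(i)] $Z(K) = \mS$;
\item[(ii)] if $s \ne t^2$, then $K$ is semi-extraspecial.
\end{itemize}
\end{theorem}

Here {\em semi-extraspecial} means that $K/N$ is extraspecial for each maximal subgroup $N$ of $Z(K)$. The case in which $s = t$ is even is the theorem of Ott and Feng, which we quote. The contribution of this paper is the range $s \ne t$.

Next, the Main Parameter Conjecture holds for STGQs in characteristic $2$.

\begin{theorem}
\label{even}
If a finite STGQ has order $(s,t)$ with $t$ even, then $s = t$ or $s = t^2$.
\end{theorem}

For $s = t^2$, the symmetries do not have to be assumed at all.

\begin{theorem}
\label{egq}
Every finite elation generalized quadrangle $(\Gamma,K)$ of order $(t^2,t)$ is an STGQ. In particular, $K$ is a $p$-group and Theorem \ref{main} applies to it.
\end{theorem}

Finally, both parts of Frohardt's question have a negative answer.

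\begin{theorem}
\label{frofull}
Under the hypothesis of Theorem \ref{Fro88}, conclusion {\rm (1)} always holds.
\end{theorem}

\begin{remark}
\label{exotic}
{\rm
In \cite{Q}, the nonstandard elation groups of $\mH(3,q^2)$, $q$ even, found by Rostermundt \cite{Roster} and Thas \cite{Basic}, are placed in class (2). However, they do not satisfy Frohardt's hypothesis. Such a group $K$ is a subgroup of index $2$ in $H\langle \varphi \rangle$ other than $H$, where $H$ is the standard elation group and $\varphi$ is a Baer involution. Now $\varphi$ fixes only $q^2$ elements of the abelian group $H/\mS$, while $(K \cap H)/\mS$ has order $q^4/2$. So $K/\mS$ is not abelian, and here $\mS = A^* \cap B^*$. These groups also show that the condition $s \ne t^2$ in Theorem \ref{main}(ii) is needed.
}
\end{remark}

We do not settle the Main Parameter Conjecture for STGQs in odd characteristic. We show that for each order, only quotients of one Heisenberg group could carry a counterexample (Proposition \ref{rest}).

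\subsection*{Organization}

Sections \ref{intro} and \ref{sett} contain definitions, quoted results and notation. In section \ref{prep} we study characters of $K$ and prove Theorem \ref{even}. Two ranges of parameters then remain for $s \ne t$. The range $s = t^2$ is treated in section \ref{square} by counting centers of triads. The range $t < s < t^2$ is treated in section \ref{nets} by a theorem on translation nets. We prove Theorem \ref{main} in section \ref{central} and Theorem \ref{frofull} in section \ref{Frohthm}. The last section describes the parameters which are left open.

\section{Synopsis of definitions}
\label{intro}

All groups and geometries are finite. A {\em generalized quadrangle} (GQ) of order $(s,t)$, with $s,t \geq 2$, is a point-line geometry with $s+1$ points per line and $t+1$ lines per point, in which two points are on at most one line, and in which a point off a line is collinear with exactly one point of that line.

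\subsection{Triads}

A {\em triad} of lines is a set of three pairwise nonconcurrent lines. A {\em center} of the triad is a line meeting all three.

\begin{theorem}[{Bose and Shrikhande; dual of \cite[1.2.4]{PT}}]
\label{triad}
In a GQ of order $(t^2,t)$, each triad of lines has exactly $t+1$ centers.
\end{theorem}

\subsection{Kantor families}

Let $K$ be a group of order $s^2t$, with $s,t \geq 2$. A {\em Kantor family} of type $(s,t)$ consists of sets of subgroups $\mF = \{A_0,\ldots,A_t\}$ and $\mF^* = \{A_0^*,\ldots,A_t^*\}$, with $A_i \leq A_i^*$, $\vert A_i \vert = s$ and $\vert A_i^* \vert = st$, such that
\[
A_iA_j \cap A_k = \{\id\} \quad\mbox{and}\quad A_i^* \cap A_j = \{\id\}
\]
for distinct $i,j,k$. It defines a GQ $\Gamma$ of order $(s,t)$. The points are a symbol $x$, the cosets $gA_i^*$ and the elements of $K$. The lines are symbols $[A_i]$ and the cosets $gA_i$. The line $[A_i]$ is incident with $x$ and with the points $gA_i^*$, and the remaining incidences are given by inclusion.

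The group $K$ acts on $\Gamma$ by left multiplication. The pair $(\Gamma,K)$ is an {\em elation generalized quadrangle} (EGQ) with elation point $x$, and all EGQs arise in this way \cite[section 8.2]{PT}. Points not collinear with $x$ and lines not incident with $x$ are called {\em affine}.

\begin{theorem}[{\cite[8.5.2]{PT}}]
\label{tgq}
An abelian group with a Kantor family is elementary abelian.
\end{theorem}

\subsection{Skew translation quadrangles}

A {\em symmetry} about $x$ is an automorphism fixing all points collinear with $x$. The EGQ $(\Gamma,K)$ is an {\em STGQ} if $K$ contains a group $\mS$ of $t$ symmetries about $x$. Equivalently, $K$ has a normal subgroup $\mS$ of order $t$ with $A_i^* = A_i\mS$ for all $i$.

\begin{theorem}[{Chen; Hachenberger \cite[Corollary 2.6]{H}}]
\label{pgroup}
The elation group of an STGQ is a $p$-group.
\end{theorem}

\begin{theorem}[Ott \cite{Ott}; Feng \cite{Feng}]
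\label{feng}
The elation group of an STGQ of order $(t,t)$, $t$ even, is elementary abelian.
\end{theorem}

\section{Notation}
\label{sett}

Let $(\Gamma,K)$ be an EGQ as above. We write $\mP_i$ for the set of $s$ points $gA_i^*$, and $\mL_i$ for the set of $st$ lines $gA_i$. So $\mL_i$ consists of the affine lines which meet $[A_i]$.

For $i \ne j$ we have $K = A_i^*A_j$. Hence each conjugate of $A_j$ is sharply transitive on $\mP_i$, and each conjugate of $A_i^*$ is transitive on $\mL_j$ and on $\mP_j$.

For fixed $i$, the sets $A_i^*$ and $A_iA_j \setminus A_i$ ($j \ne i$) are pairwise disjoint by the axioms. Their sizes add up to $st + t(s^2 - s) = \vert K \vert$, so we have the standard partition
\begin{equation}
\label{part}
K\ =\ A_i^* \ \sqcup\ \bigsqcup_{j \ne i}\,(A_iA_j \setminus A_i).
\end{equation}
Since the complement of a proper subgroup generates $K$, the members of $\mF$ generate $K$.

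Now let $(\Gamma,K)$ be an STGQ. For $i \ne j$, the group $K$ is transitive on $\mP_i \times \mP_j$, with stabilizers of order $t$. So any conjugate of $A_i^*$ meets any conjugate of $A_j^*$ precisely in $\mS$. In particular, the groups $\overline{A}_i := A_i^*/\mS$ are $t+1$ subgroups of order $s$ in the group $K/\mS$ of order $s^2$, and they pairwise meet trivially. Hence $t \leq s$. We put
\[
q := s/t,
\]
which is a power of the prime $p$ of Theorem \ref{pgroup}, possibly $1$. A linear character of $\mS$ is {\em invariant} if it is trivial on $[\mS,K]$. As $K$ is a $p$-group, there is an invariant character of order $p$.

\section{Invariant characters, and reduction of the parameters}
\label{prep}

{\bf In this section $(\Gamma,K)$ is an STGQ, and the case in which $s = t$ is even is excluded.} Thus $q + 1$ is prime to $p$.

Characters were used in this setting by Ott \cite{Ott} and Feng \cite{Feng}. The divisibility (\ref{div}) below is a form of Benson's theorem \cite{benson}, and is contained in Feng's construction of his character $\chi_T$. What we add is that it can be applied to one member of $\mF$ at a time.

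\subsection{The characters above an invariant character}

\begin{proposition}
\label{ram}
Let $\mu$ be a nontrivial invariant character of $\mS$. Then exactly one irreducible character $\chi$ of $K$ lies above $\mu$. It has degree $s$ and vanishes outside $\mS$. In a module affording $\chi$, the fixed space of each $A_i$ has dimension $1$.
\end{proposition}

{\em Proof.}\quad
Let $\chi$ be any irreducible character above $\mu$, afforded by a unitary module $V$. Then $\mS$ acts on $V$ through the scalars $\mu$. The operator $P_i := \frac{1}{s}\sum_{a \in A_i}a$ is the orthogonal projection onto the fixed space of $A_i$; let $a_i(\chi)$ be its rank. The sums of the elements of $K$ and of $A_i^*$ act as $0$ on $V$. So (\ref{part}) gives $s^2\sum_{j \ne i}P_iP_j = stP_i$. With $T := P_0 + \cdots + P_t$, this reads
\begin{equation}
\label{frame}
P_iT = (1 + 1/q)P_i.
\end{equation}
Hence $T^2 = (1 + 1/q)T$, and $\tr(T) = (1 + 1/q)\,\mathrm{rank}(T)$. It follows that
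\begin{equation}
\label{div}
a_0(\chi) + \cdots + a_t(\chi) \equiv 0 \pmod{q+1}.
\end{equation}

As $\mu$ is invariant, $au \mapsto \mu(u)$ (with $a \in A_i$, $u \in \mS$) is a linear character of $A_i^*$. Let $\pi_i$ be the character of $K$ which it induces. Then $\pi_i$ equals $s\mu$ on $\mS$, and vanishes outside the conjugates of $A_i^*$. By Frobenius reciprocity, $\pi_i = \sum a_i(\chi)\chi$, the sum being over all $\chi$ above $\mu$.

By (\ref{div}), $\pi_0 + \cdots + \pi_t$ is $q+1$ times a character. If $g \notin \mS$, at most one of the values $\pi_i(g)$ is nonzero, by section \ref{sett}. So for each $i$ and each $g \notin \mS$, the number $\pi_i(g)/(q+1)$ is an algebraic integer. For every $\chi$ above $\mu$ we conclude that
\[
\vert K \vert\, a_i(\chi)\ =\ \sum_{g \in K}\pi_i(g)\overline{\chi(g)}\ \equiv\ \sum_{u \in \mS}\pi_i(u)\overline{\chi(u)}\ =\ st\chi(1) \pmod{q+1}.
\]
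The right-hand side is a power of $p$, so it is not divisible by $q+1$. Therefore $a_i(\chi) \geq 1$ for all $i$ and all $\chi$ above $\mu$.

For $i \ne j$, the supports of $\pi_i$ and $\pi_j$ meet only in $\mS$, so
\[
\sum_{\chi} a_i(\chi)a_j(\chi) = \langle \pi_i,\pi_j \rangle = ts^2/\vert K \vert = 1.
\]
Hence there is only one $\chi$, and $a_i(\chi) = 1$ for all $i$. Finally $\chi = \pi_0 = \pi_1$, which gives the degree and the support. \eop

\begin{corollary}
\label{nondeg}
Let $\mu$ be a nontrivial invariant character of $\mS$. If $g \in K$ satisfies $[g,K] \leq \ker\mu$, then $g \in \mS$.
\end{corollary}

{\em Proof.}\quad
Such an element acts as a scalar on $V$, so $\chi(g) \ne 0$. \eop

\subsection{Reduction of parameters}

The first assertion below is the usual arithmetic restriction coming from a center of symmetry. The second is Theorem \ref{even}. It is the analogue for STGQs of the known restriction on translation quadrangles in characteristic $2$ \cite[chapter 8]{PT}.

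\begin{proposition}
\label{param}
Suppose that $s > t$. Then $(s,t) = (q^{n+1},q^n)$ with $n$ odd. If $p = 2$, then $n = 1$.
\end{proposition}

{\em Proof.}\quad
Take $\mu$ invariant of order $p$, and keep the notation of Proposition \ref{ram}. By (\ref{div}), $q + 1$ divides $t + 1$. Write $t = q^nr$, where $r$ is a power of $p$ and $1 \leq r < q$. Then $q+1$ divides $(-1)^nr + 1$, so $r = 1$ and $n$ is odd.

Let $p = 2$, so that $\mu$ takes the values $\pm 1$. If $a \in A_i$, $b \in A_j$ and $i \ne j$, then $ab \in \mS$ only when $a = b = \id$. Hence $\tr(P_iP_j) = \chi(\id)/s^2 = 1/s$. For $2 \leq k \leq t$ put
\[
\tau_k := \sum \mu(abc),
\]
summed over all $(a,b,c) \in A_0 \times A_k \times A_1$ with $abc \in \mS$. Then $\tau_k$ is a rational integer, and $\tr(P_0P_kP_1) = \tau_k/s^2$. The $P_i$ are orthogonal projections of rank $1$, so
\[
\vert \tr(P_0P_kP_1) \vert^2 = \tr(P_0P_k)\,\tr(P_kP_1)\,\tr(P_1P_0) = s^{-3}.
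\]
Thus $\tau_k = \pm\sqrt{s}$. Now multiply (\ref{frame}), for $i = 0$, on the right by $P_1$ and take traces. This gives
\[
\tau_2 + \cdots + \tau_t = t - s = -t(q-1).
\]
The left-hand side has an odd number of terms, so it is an odd multiple of $\sqrt{s}$. As $q - 1$ is odd and $s,t$ are powers of $2$, we get $\sqrt{s} = t$. \eop

\section{Elation quadrangles of order $(t^2,t)$}
\label{square}

{\bf In this section $(\Gamma,K)$ is an arbitrary EGQ with $s = t^2$.}

Let $W_i$ be the space of complex functions on $\mL_i$ which sum to $0$ over the $t$ lines through each point of $\mP_i$. Let $\psi_i$ be the character of $K$ on $W_i$. So $\psi_i(g)$ is the number of lines of $\mL_i$ fixed by $g$, minus the number of points of $\mP_i$ fixed by $g$.

\begin{lemma}
\label{psi}
The character $\psi := \psi_i$ does not depend on $i$.
\end{lemma}

{\em Proof.}\quad
Let $i \ne j$. For $h \in W_i$ and $M \in \mL_j$, let $(Bh)(M)$ be the sum of $h(L)$ over the lines $L \in \mL_i$ which meet $M$. The map $B$ commutes with $K$. If $y \in \mP_j$, each $L \in \mL_i$ meets exactly one line through $y$, and that line is in $\mL_j$. Hence $Bh \in W_j$.

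Let $L,L' \in \mL_i$. The number of lines of $\mL_j$ meeting both is $s$ if $L = L'$, and $0$ if $L$ and $L'$ are distinct and concurrent. Otherwise it is $t$, by Theorem \ref{triad} for the triad $\{L,L',[A_j]\}$, whose only nonaffine center is $[A_i]$. It follows that $B^{\top}Bh = sh$ for all $h \in W_i$. So $B$ is injective, and $W_i \cong W_j$ because the dimensions agree. \eop

\subsection{Existence of the symmetries}

\begin{proposition}
\label{isstgq}
The pair $(\Gamma,K)$ is an STGQ, and $\psi$ vanishes outside $\mS$.
\end{proposition}

{\em Proof.}\quad
Let $g \ne \id$. If $g$ fixes a line of $\mL_j$, it fixes nothing in $\mP_i$ or $\mL_i$ for $i \ne j$, so $\psi(g) = 0$. If $g$ fixes no affine line, then $\psi(g) \leq 0$ by definition. So $\psi(g) \leq 0$ for all $g \ne \id$.

Let $H$ be a conjugate of some $A_i^*$, and let $j \ne i$. Both $H$ and $K$ are transitive on $\mL_j$ and on $\mP_j$. Therefore
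\[
\sum_{g \in H}\psi(g) = 0 = \sum_{g \in K}\psi(g),
\]
and $\psi$ must vanish outside $H$. So $\psi$ vanishes outside the intersection $\mS$ of all such groups $H$, which is the group of symmetries about $x$ in $K$.

A nontrivial element of $\mS$ fixes no affine line, so $\psi$ has the value $-s$ on it. As $\psi(\id) = s(t-1)$ and $\psi$ sums to $0$ over $\mS$, we find $\vert \mS \vert = t$. \eop \\

Together with Theorem \ref{pgroup}, this proves Theorem \ref{egq}.

\subsection{The orbits of a member of $\mF$}

Put $A = A_0$. Let $L$ be the line $A$, and let $y_0$ be the point $A^*$ in which it meets $[A]$.

\begin{lemma}
\label{fibre}
If $y \in \mP_0 \setminus \{y_0\}$, the $t$ affine lines through $y$ belong to one $A$-orbit.
\end{lemma}

{\em Proof.}\quad
Let $\mO$ be the $A$-orbit of an affine line through $y$. Put $N = \vert \mO \vert$, and let $c$ be the number of lines of $\mO$ through $y$. No line of $\mO$ contains $y_0$, and each line of $\mO$ meets $c - 1$ others.

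For $j \ne 0$, the lines of $\mL_j$ which meet $L$ form an $A$-orbit $\mM_j$ of size $s$. The union $\mM$ of these $t$ orbits consists of all lines other than $L$ through an affine point of $L$. By Theorem \ref{triad}, each line of $\mO$ meets $t$ lines of $\mM_j$. By transitivity, each line of $\mM_j$ then meets $Nt/s = N/t$ lines of $\mO$.

We count the triples $(M,L',L'')$ in which $M \in \mM$, and $L',L''$ are distinct lines of $\mO$ meeting $M$. If $L'$ and $L''$ are concurrent, there is no such $M$. If they are not, the triad $\{L,L',L''\}$ has $t$ centers besides $[A]$. These lie in $\mM$, since $[A]$ is the only line through $y_0$ which meets $L'$. Hence
\[
st \cdot \frac{N}{t}\Big(\frac{N}{t} - 1\Big)\ =\ N(N - c)\,t.
\]
As $s = t^2$, the left-hand side equals $N(N-t)t$. So $c = t$. \eop

\begin{proposition}
\label{centsq}
We have $\mS \leq Z(K)$.
\end{proposition}

{\em Proof.}\quad
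The number of $A$-orbits on $\mL_0$ exceeds the number of $A$-orbits on $\mP_0$ by $\frac{1}{s}\sum_{a \in A}\psi(a)$. By Proposition \ref{isstgq}, this is $\psi(\id)/s = t - 1$. By Lemma \ref{fibre}, each orbit on $\mP_0 \setminus \{y_0\}$ corresponds to just one orbit on $\mL_0$. So $A$ has $t$ orbits on the $t$ affine lines through $y_0$.

These are the lines $uA$ with $u \in \mS$, and $A$ fixes each of them. Hence $\mS$ normalizes $A$, and $[A,\mS] \leq A \cap \mS = \{\id\}$. The same holds for every member of $\mF$, and these generate $K$. \eop

\section{Translation nets of large degree}
\label{nets}

A group of order $s^2$ with many pairwise disjoint subgroups of order $s$ tends to be abelian. Results of this kind go back to Frohardt \cite{Fro87}. Hachenberger \cite{H93} showed that if $s \geq p^4$, a $p$-group of order $s^2$ which is not elementary abelian has at most $(s/p - 1)/(p-1)$ such subgroups. This covers the case $q = p$ of the next theorem. We have to go down to $s^{3/4} + 1$ subgroups.

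\begin{theorem}
\label{net}
Let $p$ be an odd prime, and let $q > 1$ and $t \geq q^3$ be powers of $p$. Put $s = qt$. If a group $P$ of order $s^2$ has subgroups $B_0,\ldots,B_t$ of order $s$ which pairwise meet trivially, then $P$ is abelian.
\end{theorem}

{\em Proof.}\quad
Suppose that $P' \ne \{\id\}$. Note that $P = B_iB_j$ for $i \ne j$. Let $\Phi$ be the Frattini subgroup of $P$, and put
\[
\alpha_i := \vert P : B_i\Phi \vert, \qquad \beta_i := \vert B_i \cap \Phi \vert, \qquad \rho := \vert \Phi \vert/s.
\]
Then $\alpha_i \geq p$ and $\beta_i = \rho\alpha_i$. The annihilators of the $B_i$ in $\Hom(P,\F_p)$ have orders $\alpha_i$ and pairwise meet trivially. The groups $B_i \cap \Phi$ also pairwise meet trivially. Hence
\begin{equation}
\label{pack}
\sum_i(\alpha_i - 1) < s/\rho \qquad\mbox{and}\qquad \sum_i(\beta_i - 1) < s\rho.
\end{equation}
Call an index $i$ {\em good} if $\alpha_i \leq q$ and $\beta_i \leq q$. We bound the number of good indices from both sides.

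\subsection*{Step 1: Subgroups which become abelian in a quotient}

Let $M$ be normal in $P$ and of index $p$ in $P'$. We claim that $B_i' \leq M$ holds for at most $\sqrt{s} + 1$ indices, and for at most $q + 1$ good indices.

We may assume that it holds for at least two indices. Let $H/M = Z(P/M)$. Then $E := P/H$ is elementary abelian, so $\Phi \leq H$, and commutation gives a nondegenerate alternating form on $E$. Write $\vert E \vert = d^2$; here $1 < d < s$.

If $B_i' \leq M$, the image of $B_i$ in $E$ is totally isotropic, so it has order at most $d$. Any two such images span $E$. So they have order exactly $d$ and pairwise meet trivially, and there are at most $d + 1$ such indices. For these indices, the groups $B_i \cap H$ have order $s/d$ inside the group $H$ of order $(s/d)^2$. So there are also at most $s/d + 1$ of them, which gives the first bound. Finally, $\alpha_i \geq \vert P : B_iH \vert = d$ for each of them. So $d \leq q$ if one of them is good, which gives the second bound.

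\subsection*{Step 2: There are more than $1 + 5t/8$ good indices}

Put $\sigma := \max(\rho,1/\rho)$. We first show that $\sigma < q$.

If $\rho \geq 1$, the first inequality of (\ref{pack}) gives $t(p-1) < qt/\sigma$, as required. Suppose that $\rho < 1$. If $\beta_i = 1$, then $B_i$ is abelian. By Step 1 this happens for at most $\sqrt{s} + 1$ indices, and $\sqrt{s} \leq t/q \leq t/3$. So $\beta_i \geq p$ for at least $2t/3$ indices. The second inequality of (\ref{pack}) gives $\frac{2}{3}t(p-1) < qt/\sigma$, and again $\sigma < q$. In both cases $\sigma \leq q/p$, as $\sigma$ is a power of $p$.

Let $\lambda_i := \min(\alpha_i,\beta_i)$, so that $\max(\alpha_i,\beta_i) = \sigma\lambda_i$. One of the inequalities (\ref{pack}) says that $\sum(\lambda_i - 1) < s/\sigma$. If $i$ is not good, then $\lambda_i \geq pq/\sigma$. So the number of indices which are not good is less than
\[
\frac{s}{pq - \sigma}\ \leq\ \frac{pt}{p^2 - 1}\ \leq\ \frac{3t}{8}.
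\]

\subsection*{Step 3: There are at most $1 + (q+1)(3q-1)/2$ good indices}

Choose $N \leq P'$, normal in $P$, with $\vert P' : N \vert = \min(\vert P' \vert, pq)$. At most one good index satisfies $B_i'N = P'$. Indeed, if $\vert P' : N \vert = pq$ there is none, because $\vert B_i' \vert \leq \beta_i \leq q$. Otherwise $N$ is trivial, and at most one $B_i$ contains $P'$.

Let $i$ be good with $B_i'N \ne P'$. Write $\gamma_m$ for the terms of the lower central series, and put $G_m := \gamma_m(P)N$. If we had $\gamma_m(B_i)G_{m+1} = G_m$ for all $m \geq 2$, we would get $B_i'N = P'$. So there is a least $m \geq 2$ for which this equality fails. Choose a subgroup $M$ of index $p$ in $G_m$ which contains $\gamma_m(B_i)G_{m+1}$. Then $M$ is normal in $P$. The number of possible pairs $(m,M)$ is at most
\[
\sum_{m \geq 2}\frac{\vert G_m : G_{m+1} \vert - 1}{p-1}\ \leq\ \frac{\vert P' : N \vert - 1}{p-1}\ \leq\ \frac{pq - 1}{p-1}\ \leq\ \frac{3q-1}{2}.
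\]

By Step 1, a pair $(2,M)$ arises from at most $q+1$ good indices. If $m \geq 3$, then $G_{m-1} = \gamma_{m-1}(B_i)G_m$ by minimality, and so
\[
[G_{m-1},B_i] \leq \gamma_m(B_i)G_{m+1} \leq M.
\]
Thus $B_i$ centralizes $G_{m-1}/M$, while $P$ does not. Since any two of the $B_i$ generate $P$, such a pair arises from at most one index. This completes Step 3.

\medskip
Steps 2 and 3 give $5q^3 \leq 5t < 12q^2 + 8q - 4$. But $q \geq 3$, so $5q^3 \geq 12q^2 + 9q$, a contradiction. \eop

\section{Centrality, and cyclic STGQs}
\label{central}

\begin{lemma}
\label{abq}
Let $(\Gamma,K)$ be an STGQ in which $s = t$ is not even, that is, $s \ne t$ or $t$ is odd. If $K/\mS$ is abelian, then $\mS \leq Z(K)$.
\end{lemma}

{\em Proof.}\quad
Suppose that $[\mS,K] \ne \{\id\}$. Choose $N$ normal in $K$ and of index $p$ in $[\mS,K]$, and let $\varepsilon$ be a character of $[\mS,K]$ with kernel $N$. As $[\mS,K]/N$ is central in $K/N$, each $g \in K$ defines an invariant character $\mu_g(u) := \varepsilon([u,g])$ of $\mS$, and $g \mapsto \mu_g$ is a homomorphism. Its kernel $C$ is the centralizer of $\mS/N$, and
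\[
1 < \vert K : C \vert \leq \vert \mS : [\mS,K] \vert < t.
\]

Since $K' \leq \mS$, we have $[[C,K],C] \leq [\mS,C] \leq N$. By the Three Subgroups Lemma, $[C',K] \leq N$. Fix $g \notin C$. Then $\mu := \mu_g$ is nontrivial, and it is trivial on $C'$.

The map $(a,b) \mapsto \mu([a,b])$ induces a bicharacter of the abelian group $K/\mS$, which is nondegenerate by Corollary \ref{nondeg}. The subgroup $C\mS/\mS$ is totally isotropic, so it has order at most $s$. Hence $s \leq \vert K : C \vert < t$, a contradiction. \eop

\begin{lemma}
\label{struct}
Let $(\Gamma,K)$ be an STGQ with $s \ne t$ or $t$ odd, and suppose that $\mS \leq Z(K)$. Then $Z(K) = \mS$, and $\mS$ is elementary abelian. If moreover $K/\mS$ is abelian, then $K$ is semi-extraspecial, and $K/\mS$ and the members of $\mF$ are elementary abelian.
\end{lemma}

{\em Proof.}\quad
All characters of $\mS$ are now invariant. By Corollary \ref{nondeg}, $Z(K/N) = \mS/N$ for every maximal subgroup $N$ of $\mS$. In particular $Z(K) = \mS$.

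Let $z\mS$ be a central element of order $p$ in $K/\mS$. Then $g \mapsto [z,g]$ is a homomorphism from $K$ to $\mS$. Its image lies in no maximal subgroup of $\mS$, so it is onto. As $[z,g]^p = [z^p,g] = \id$, the group $\mS$ is elementary abelian.

If $K/\mS$ is abelian, then $[g^p,h] = [g,h]^p = \id$ for all $g,h \in K$. So $g^p \in Z(K) = \mS$. Hence $K/\mS$ is elementary abelian, and so is $A_i \cong \overline{A}_i$. Each $K/N$ as above is then extraspecial. \eop \\

{\em Proof of Theorem \ref{main}.}\quad
If $s = t$ is even, apply Theorem \ref{feng}. Otherwise, Proposition \ref{param} leaves three cases.
\begin{itemize}
\item[(a)] {\em $s = t$ is odd.} The groups $\overline{A}_i$ partition $K/\mS$. A conjugate of $\overline{A}_i$ meets all other $\overline{A}_j$ trivially, so $\overline{A}_i$ is normal. Hence distinct $\overline{A}_i$ centralize each other. Each lies in the product of two others, so $K/\mS$ is abelian.
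\item[(b)] {\em $p$ is odd, $q > 1$ and $t \geq q^3$.} Then $K/\mS$ is abelian by Theorem \ref{net}.
\item[(c)] {\em $s = t^2$.}
\end{itemize}
We have $\mS \leq Z(K)$, by Lemma \ref{abq} in cases (a) and (b), and by Proposition \ref{centsq} in case (c). Lemma \ref{struct} gives the remaining assertions. \eop \\

Cyclic STGQs of order $(t,t)$ were classified in \cite{Q}. The condition $s = t$ can now be removed.

\begin{corollary}[Cyclic STGQs]
If $(\Gamma,K)$ is an STGQ of order $(s,t)$ and $\mS$ is cyclic, then $t$ is a prime, and $\Gamma$ is classical or a flock quadrangle.
\end{corollary}

{\em Proof.}\quad
By Theorem \ref{main}, $t$ is a prime. Bamberg, Penttila and Schneider \cite{BPS} proved that an STGQ of order $(s,t)$ with $t$ prime is classical or a flock quadrangle. \eop

\section{The complete answer to Frohardt's question}
\label{Frohthm}

We prove Theorem \ref{frofull}. {\bf So $(\Gamma,K)$ is an EGQ in which $U := A_0^* \cap A_1^*$ is central and $K/U$ is abelian.}

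We have $\vert U \vert = t$, and $U$ meets each $A_i$ trivially. Hence each $A_i$ is abelian, $A_0^* = A_0U$ and $A_1^* = A_1U$. By Theorem \ref{tgq}, we may assume that $K$ is not abelian.

If $U \leq A_i^*$ for all $i$, then $(\Gamma,K)$ is an STGQ with $\mS = U$, and we are done by Theorem \ref{feng} and Lemma \ref{struct}. So we assume that $U \not\leq A_l^*$ for some $l$.

\subsection{We have $s \leq t$}

The groups $A_l^*$ and $A_lU$ are distinct and have the same order, and $K/A_lU$ is abelian. So some linear character $\theta$ of $K$ is trivial on $A_l$ but not on $A_l^*$. Summing $\theta$ over (\ref{part}), with $i = l$, gives $ks^2 - st = 0$, where $k$ counts the indices $j \ne l$ with $A_j \leq \ker\theta$. Hence $s$ divides $t$. (Compare \cite[section 2.1]{Feng}.)

\subsection{We have $Z(K) = U$, and $K/U$ is elementary abelian}

Let $N$ be a subgroup of prime index $p$ in the central subgroup $K'$, and let $H/N = Z(K/N)$. Then $U \leq Z(K) \leq H$. The group $E := K/H$ is an elementary abelian $p$-group with a nondegenerate alternating form. Write $\vert E \vert = d^2$, with $d > 1$.

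The image $E_i$ of $A_i$ in $E$ is totally isotropic. Since $K = A_0UA_i$ for $i \ne 0$, we get $\vert E_i \vert = d$ for all $i$, and $E_0 \cap E_i$ is trivial for $i \ne 0$. In the same way $E_1 \cap E_i$ is trivial for $i \ne 1$. Put $D := s/d = \vert A_i \cap H \vert$. Then $\vert H \vert = D^2t$ and $\vert A_iH \vert = sDt$.

Intersect (\ref{part}) with the subgroup $A_iH$. As $\vert A_iH \cap A_iA_j \vert = sD\,\vert E_i \cap E_j \vert$ for $j \ne i$, and $A_iH$ has index $d$ in $K$, we obtain
\begin{equation}
\label{cnt}
D\sum_{j \ne i}\big(\vert E_i \cap E_j \vert - 1\big)\ =\ t - \frac{\vert A_iH \cap A_i^* \vert}{s}\ \leq\ t - \frac{t}{d}.
\end{equation}
For $v \in E \setminus E_0$, let $n(v)$ be the number of indices $i$ with $v \in E_i$. There are $d(d-1)$ such elements $v$, and $\sum n(v) = t(d-1)$. Add (\ref{cnt}) over $i = 1,\ldots,t$, noting that the left-hand side vanishes for $i = 1$. With the Cauchy--Schwarz inequality, this gives
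\[
D\,t(d-1)\Big(\frac{t}{d} - 1\Big)\ \leq\ D\sum_v n(v)\big(n(v) - 1\big)\ \leq\ (t-1)\,\frac{t(d-1)}{d}.
\]
So $D(t-d) \leq t - 1$, that is, $(D-1)t \leq s - 1$. As $s \leq t$, we must have $D = 1$. Hence $H = U$, so that $Z(K) = U$ and $K/U = E$. Each $A_i$ embeds in $E$, and is therefore an elementary abelian $p$-group.

\subsection{The group $U$ is elementary abelian}

Let $z \in U \setminus A_l^*$. By (\ref{part}), $z = ab$ with $a \in A_l$ and $b \in A_j$ for some $j$. Since $z$ is central, $a$ and $b$ commute, and so $z^p = a^pb^p = \id$. These elements $z$ form the complement of a proper subgroup of the abelian group $U$, so they generate $U$. Thus $Z(K) = U$ is elementary abelian, and Theorem \ref{frofull} is proved. \eop

\section{The remaining parameters}
\label{last}

By Proposition \ref{param}, an STGQ with $s \notin \{t,t^2\}$ has $p$ odd and $(s,t) = (q^{n+1},q^n)$, with $n \geq 3$ odd. We do not know whether such a quadrangle exists. Its group, however, is almost determined. The proof uses the classical kernel of a translation net.

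\begin{proposition}
\label{rest}
Let $(\Gamma,K)$ be an STGQ with $t < s < t^2$. Then $K$ is the quotient of the $3$-dimensional Heisenberg group over $\F_s$ by a central subgroup of order $q$. Moreover, no involutory automorphism of $K$ stabilizes every member of $\mF$.
\end{proposition}

{\em Proof.}\quad
By Theorem \ref{main} and Lemma \ref{struct}, $V := K/\mS$ is an $\F_p$-space, and $K$ has class $2$ and is generated by elements of order $p$. As $p$ is odd, $K$ has exponent $p$. So, if $\omega: V \times V \to \mS$ is the commutator map, we can identify $K$ with $V \times \mS$, where
\begin{equation}
\label{baer}
(v,u)(v',u') = \big(v + v',\ u + u' + \tfrac{1}{2}\omega(v,v')\big).
\end{equation}

Let $R$ be the ring of endomorphisms of $V$ which stabilize each $\overline{A}_i$. Suppose that $c \in R$ is nonzero and singular. Since $V = \overline{A}_i \oplus \overline{A}_j$ for all $i \ne j$, the kernel of $c$ has order $m^2$, with $1 < m < s$, and meets each $\overline{A}_i$ in $m$ elements. Hence $t \leq m$. The image of $c$ gives $t \leq s/m$ in the same way. This contradicts $s < t^2$, so $R$ is a field.

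For nonzero $\mu \in \Hom(\mS,\F_p)$, the form $\mu\omega$ is nondegenerate, and each $\overline{A}_i$ is a maximal totally isotropic subspace for it. Fix one such $\mu_0$. For every $\mu$, write $\mu\omega(v,v') = \mu_0\omega(c_\mu v,v')$. Then the $c_\mu$ are $t$ distinct elements of $R$, all self-adjoint for $\mu_0\omega$. Since $t > \sqrt{s}$, it follows that $R = \F_s$, that $V = R^2$, and that every element of $R$ is self-adjoint.

So $\mu\omega = \Tr(c_\mu\det)$ in a suitable basis, where $\Tr$ is the absolute trace. We choose the basis such that $\overline{A}_0 = \{(0,y) \mid y \in R\}$. Let $W$ be the set of $w \in R$ with $\Tr(c_\mu w) = 0$ for all $\mu$. Then $\vert W \vert = q$, and we can identify $\mS$ with $R/W$ and $\omega$ with $\det$ modulo $W$. This proves the first assertion.

Suppose that an involution $\iota$ stabilizes each $A_i$. It induces $\pm 1 \in R$ on $V$. As the $A_i$ embed in $V$ and generate $K$, it must induce $-1$. So $\iota$ inverts each $A_i$ and centralizes $\mS = K'$. Each coset of $\mS$ contains exactly one element inverted by $\iota$, and we may take these as the elements $(v,0)$ in (\ref{baer}). Then $A_i = \overline{A}_i \times \{0\}$.

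For $j \geq 1$ write $\overline{A}_j = \{(y,m_jy) \mid y \in R\}$. For distinct $j,k \geq 1$, the condition $A_jA_k \cap A_0 = \{\id\}$ says that $(m_j - m_k)y^2 \notin W$ for all $y \ne 0$. As $W \ne 0$, all differences $m_j - m_k$ have the same quadratic character. If $\nu$ is a nonsquare, the $t^2$ elements $m_j + \nu m_k$ (with $1 \leq j,k \leq t$) are then distinct. So $t^2 \leq s$, a contradiction. \eop

\end{document}
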